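\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{slashed}
\usepackage[hidelinks]{hyperref}
\usepackage[tmargin=1in,bmargin=1in,lmargin=1.3in,rmargin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem*{AHtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgs}{\mathfrak{g}_{\mathrm{sc}}}
\newcommand{\fs}{f_{\mathrm{sc}}}
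\newcommand{\gs}{g_{\mathrm{sc}}}
\newcommand{\us}{u_{\mathrm{sc}}}
\newcommand{\sd}{\slashed{d}}
\newcommand{\Ds}{\Delta_\sigma}

\begin{document}

\title[Static vacuum extensions near Schwarzschild spheres]{A short proof of the existence of static vacuum extensions near Schwarzschild spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexakis, An, Ellithy, and Huang that Bartnik data close to those of any sphere of symmetry in a Schwarzschild manifold have a locally unique, asymptotically flat, static vacuum extension. The kernel of the linearized problem is determined from the convexity of one function of the radius.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $\fg$ and a positive function $f$ on a $3$-manifold $M$ form a \emph{static vacuum pair} if
\begin{equation}\label{eq:static}
f\Ric_{\fg}=\Hess_{\fg}f \quad\mbox{ and }\quad \Delta_{\fg}f=0\qquad\mbox{ in }M.
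\end{equation}
These equations arise in Bartnik's theory of quasi-local mass \cite{Bartnik:1989}, where they must hold on an extension of least ADM mass \cite{Corvino, Anderson-Jauregui}. Bartnik \cite[Conjecture 7]{Bartnik:2002} asked whether a metric $\tau$ and a function $\phi$ on $\Sigma=\partial M$ determine an asymptotically flat solution of \eqref{eq:static} with
\begin{equation}\label{eq:bdry}
\fg^\intercal=\tau\quad\mbox{ and }\quad H_{\fg}=\phi\qquad\mbox{ on }\Sigma.
\end{equation}
Here $\fg^\intercal$ is the induced metric, and the mean curvature $H_{\fg}$ is the divergence along $\Sigma$ of the unit normal directed toward infinity. One calls $(\fg^\intercal,H_{\fg})$ the \emph{Bartnik data} of $\fg$.

Data near those of a round Euclidean sphere were studied by Miao \cite{Miao}, under a symmetry assumption, and by Anderson \cite{Anderson}. An and Huang treated star-shaped Euclidean surfaces in \cite{An-Huang:2022} and generic surfaces in a general static vacuum manifold in \cite{An-Huang:2024}. Recently they obtained extensions from a strict stability property of the ADM mass, and applied this to arbitrary Euclidean exterior regions \cite{An-Huang:2026}.

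Let $\sigma$ be the unit round metric on $S^2$. Given $m\in\R$ and $r_0>\max\{0,2m\}$, the Schwarzschild pair on $M=\R^3\setminus B_{r_0}=[r_0,\infty)\times S^2$ is
\[
\fgs=\left(1-\tfrac{2m}{r}\right)^{-1}dr^2+r^2\sigma,\qquad \fs=\sqrt{1-\tfrac{2m}{r}},
\]
and its Bartnik data are $(\gamma_{r_0},H_{r_0})=\big(r_0^2\sigma,\tfrac{2}{r_0}\fs(r_0)\big)$. The results of \cite{An-Huang:2024} cover generic $r_0$. The following theorem, which covers every $r_0$, is due to Alexakis, An, Ellithy, and Huang \cite{AAEH}. Ellithy \cite{Ellithy} proved a version for $m>0$ in different function spaces. Our purpose is to give a simpler proof.

\begin{Theorem}\label{th:existence}
Fix $m\in\R$, $r_0>\max\{0,2m\}$, $\alpha\in(0,1)$, and $q\in(\frac12,1)$. There are $\epsilon_0,C>0$ with the following property. Whenever $0<\epsilon<\epsilon_0$ and
\[
\|(\tau,\phi)-(\gamma_{r_0},H_{r_0})\|_{\C^{2,\alpha}(S^2)\times\C^{1,\alpha}(S^2)}<\epsilon,
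\]
the problem \eqref{eq:static}, \eqref{eq:bdry} has an asymptotically flat solution $(\fg,f)$ with
\[
\|(\fg,f)-(\fgs,\fs)\|_{\C^{2,\alpha}_{-q}(M)}<C\epsilon .
\]
This solution is geometrically unique in a $\C^{2,\alpha}_{-q}(M)$-neighborhood of $(\fgs,\fs)$, and in a suitable gauge it is a smooth function of $(\tau,\phi)$.
\end{Theorem}

The weighted spaces are recalled in Section~\ref{se:structure}. Geometric uniqueness means uniqueness up to diffeomorphisms that fix $\Sigma$ pointwise and are asymptotic to a rigid motion. Consider the map
\[
T(\fg,f)=\big(f\Ric_{\fg}-\Hess_{\fg}f,\ \Delta_{\fg}f,\ \fg^\intercal|_\Sigma,\ H_{\fg}|_\Sigma\big),
\]
and let $L$ be its linearization at $(\fgs,\fs)$, acting on $\C^{2,\alpha}_{-q}(M)$. Let $\cX(M)$ be the space of vector fields $X$ such that $X=0$ on $\Sigma$ and $X-Z\in\C^{3,\alpha}_{1-q}(M)$ for some rotation field $Z$ of $\R^3$. (Translation fields already belong to $\C^{3,\alpha}_{1-q}(M)$.) As in \cite{AAEH}, we pass from the linear to the nonlinear problem by a general implicit function theorem.

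\begin{AHtheorem}[An--Huang {\cite[Theorem 3]{An-Huang:2024}}]
Let $(\bar\fg,\bar f)$ be an asymptotically flat, static vacuum pair with $\bar f>0$, and let $M$ be a connected exterior region of the underlying manifold with smooth, connected boundary. Suppose that the linearization of $T$ at $(\bar\fg,\bar f)$ on $M$ has kernel $\{(\cL_X\bar\fg,X(\bar f)):X\in\cX(M)\}$. Then the conclusion of Theorem~\ref{th:existence} holds with $(\bar\fg,\bar f)$ and its Bartnik data in place of the Schwarzschild ones.
\end{AHtheorem}

Theorem~\ref{th:existence} is therefore a consequence of the next statement, which is \cite[Theorem 2]{AAEH} and carries all the work specific to Schwarzschild.

\begin{Theorem}\label{th:kernel}
For every $m\in\R$ and $r_0>\max\{0,2m\}$,
\[
\Ker L=\big\{\big(\cL_X\fgs,X(\fs)\big):X\in\cX(M)\big\}.
\]
\end{Theorem}

We begin as in \cite{AAEH, Ellithy}, with a conformal change and a geodesic gauge. The resulting structure equations are taken from those papers and are rederived in Section~\ref{se:structure}. Both papers go on to a nonlocal equation for the deformation $w$ of $\ln f$. In \cite{AAEH} that equation is expanded in spherical harmonics. The cases $m=0$, $\ell=0$, $\ell=1$, and $\ell\ge2$ are then treated separately, the last one by an ODE comparison lemma and a further division into cases.

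Our observation, proved in Section~\ref{se:vanish}, is that the function $\psi=\partial_r\big(r(r-2m)w\big)$ satisfies the local equation
\[
r(r-2m)\,\partial_r^2\psi+\Ds\psi=0 .
\]
It follows that $\int_{S^2}\psi^2$ is convex in $r$. This integral grows sublinearly, so it is nonincreasing. On the other hand, the Bartnik conditions make its derivative at $r_0$ a positive definite quadratic form in $w|_\Sigma$, and this forces $w=0$. The argument is the same for all $m$ and $r_0$, and it needs neither spherical harmonics nor elliptic regularity theory. Earlier appearances of $\psi$ are described in Remark~\ref{re:psi}.

\section{Conformal reduction and structure equations}\label{se:structure}

A tensor belongs to $\C^{j}_{\beta}(M)$ if its Cartesian components are $\C^j$ and their derivatives of order $i\le j$ are $O(r^{\beta-i})$. It belongs to $\C^{j,\alpha}_{\beta}(M)$ if, in addition, the derivatives of order $j$ have $\alpha$-H\"older seminorm $O(R^{\beta-j-\alpha})$ on $\{R\le r\le 2R\}$. A pair $(\fg,f)$ is asymptotically flat if it differs from the Euclidean pair by an element of $\C^{2,\alpha}_{-q}(M)$.

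We regard functions and tangential tensors on $M$ as $r$-dependent objects on $(S^2,\sigma)$. A prime always means $\partial_r$, and $\sd$ is the differential on $S^2$. We set
\begin{equation}\label{eq:P}
P=r(r-2m),\qquad\mbox{so that}\qquad P'=2(r-m),\quad P''=2,\quad (P')^2=4P+4m^2 .
\end{equation}

\subsection{Conformal change}
Let $g=f^2\fg$ and $u=\ln f$. The standard conformal formulas give
\[
\Ric_g-2\,du\otimes du=f^{-1}\big(f\Ric_{\fg}-\Hess_{\fg}f-(\Delta_{\fg}f)\fg\big),\qquad \Delta_gu=f^{-3}\Delta_{\fg}f .
\]
Thus \eqref{eq:static} is equivalent to
\begin{equation}\label{eq:conf}
\Ric_g=2\,du\otimes du,\qquad \Delta_gu=0,
\end{equation}
and the same is true of their linearizations at a solution. With $\nu$ the $g$-unit normal, the Bartnik data of $\fg$ are
\begin{equation}\label{eq:confdata}
e^{-2u}g^\intercal\quad\mbox{ and }\quad e^u\big(H_g-2\nu(u)\big).
\end{equation}
The Schwarzschild pair becomes
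\[
\gs=dr^2+P\sigma,\qquad \us=\tfrac12\ln\left(1-\tfrac{2m}{r}\right),\qquad \us'=m/P,
\]
and the coordinate spheres of $\gs$ are umbilic with mean curvature $P'/P$.

We call $(h,v)$ a \emph{null deformation} if it solves the linearization of \eqref{eq:conf} at $(\gs,\us)$ and preserves \eqref{eq:confdata} on $\Sigma$ to first order. No decay is required in this definition. By diffeomorphism invariance, $(\cL_X\gs,X(\us))$ is a null deformation for every $\C^3$ vector field $X$ that vanishes on $\Sigma$.

Let $\cK$ be the space of null deformations in $\C^{2,\alpha}_{-q}(M)$. The derivative of the map $(\fg,f)\mapsto(g,u)$ identifies $\Ker L$ with $\cK$, and it sends $(\cL_X\fgs,X(\fs))$ to $(\cL_X\gs,X(\us))$. For $X\in\cX(M)$ the latter pair lies in $\cK$, because rotations preserve $(\gs,\us)$. To prove Theorem~\ref{th:kernel}, we must show that every element of $\cK$ has this form.

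\subsection{Geodesic gauge and structure equations}
Let $(h,v)\in\cK$, and write $h_{rr}=h(\partial_r,\partial_r)$ and $\omega=h(\partial_r,\cdot)^\intercal$. For a vector field $X=\xi\partial_r+Y$ with $Y$ tangent to the spheres, the normal, mixed, and tangential parts of $\cL_X\gs$ are
\begin{equation}\label{eq:Lie}
2\xi',\qquad \sd\xi+P\sigma(Y',\cdot),\qquad \xi P'\sigma+P\cL_Y\sigma .
\end{equation}
We therefore define a $\C^1$ vector field $X$, vanishing on $\Sigma$, by
\begin{equation}\label{eq:X}
\xi=\frac12\int_{r_0}^r h_{rr}\,ds,\qquad \sigma(Y,\cdot)=\int_{r_0}^r P^{-1}(\omega-\sd\xi)\,ds .
\end{equation}
Then $h-\cL_X\gs$ is tangential, and we define $k$ and $w$ by
\begin{equation}\label{eq:kw}
Pk=h-\cL_X\gs,\qquad w=v-X(\us)=v-m\xi/P .
\end{equation}
Our goal is to show that $k=0$ and $w=0$.

The field $X$ can grow linearly. For example, if $Z$ is a rotation field and $\zeta(r)$ is a cutoff equal to $0$ at $r_0$ and to $1$ near infinity, then $h=\cL_{\zeta Z}\gs$ gives $X=\zeta Z$. For this reason we assume no decay of $k$, and we use the following lemma in place of the bound $X=O(r^{1-q})$ stated in \cite[Section 2.2]{AAEH}.

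\begin{lemma}\label{le:X}
If $k=0$, then $X\in\cX(M)$.
\end{lemma}

\begin{proof}
Measured in $\C^2(S^2,\sigma)$, we have $h_{rr}=O(r^{-q})$, $\omega=O(r^{1-q})$, and $h^\intercal=O(r^{2-q})$. By \eqref{eq:X}, $\xi=O(r^{1-q})$ in $\C^2(S^2)$ and $Y'=O(r^{-1-q})$ in $\C^1(S^2)$. Hence $Y=Z+O(r^{-q})$ in $\C^1(S^2)$ for some $Z$ independent of $r$. Since $k=0$, \eqref{eq:Lie} gives $\cL_Y\sigma=P^{-1}(h^\intercal-\xi P'\sigma)\to0$. So $Z$ is a Killing field of $\sigma$, that is, a rotation field. The preceding bounds show that $W=X-Z$ lies in $\C^1_{1-q}(M)$, and $\cL_W\gs=h$.

Lower the index of $W$ with $\gs$, and let $\Gamma$ denote the Cartesian Christoffel symbols of $\gs$, which lie in $\C^j_{-2}(M)$ for all $j$. In the sense of distributions,
\[
e_{ij}:=\partial_iW_j+\partial_jW_i=h_{ij}+2\Gamma_{ij}^lW_l,\qquad
2\partial_i\partial_jW_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}.
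\]
Applying these two identities three times puts $W$ successively in $\C^2_{1-q}(M)$, $\C^3_{1-q}(M)$, and $\C^{3,\alpha}_{1-q}(M)$.
\end{proof}

We say that $(h,v)$ is \emph{smooth along the spheres} if $(h_{rr},\omega,h^\intercal,v)$ is a $\C^2$ function of $r$ with values in $\C^j(S^2)$ for every $j$. In that case $X$ is $\C^3$, and $(Pk,w)$ is a null deformation that is also smooth along the spheres. The general case will follow by averaging over rotations.

\begin{proposition}\label{pr:structure}
Let $(h,v)\in\cK$ be smooth along the spheres, and put $\eta=\frac12\tr_\sigma k'$. Then, on $M$,
\begin{subequations}
\begin{align}
(P\eta+4mw)'&=0,\label{eq:Riccati}\\
(Pw')'+\Ds w+m\eta&=0,\label{eq:Laplace}\\
\tfrac12\Div_\sigma k'-\sd\eta&=2mP^{-1}\sd w,\label{eq:Codazzi}
\end{align}
\end{subequations}
and, on $\Sigma$,
\begin{equation}\label{eq:bc}
k=2w\sigma,\qquad \eta=2w'-\tfrac{2}{r}w,\qquad Pw'+mw=-\tfrac r2\Ds w .
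\end{equation}
\end{proposition}

\begin{proof}
For a metric $dr^2+\gamma(r)$, the spheres have shape operator $S=\frac12\gamma^{-1}\gamma'$ and mean curvature $H=\tr S$. Under \eqref{eq:conf}, the Riccati, Laplace, Codazzi, and Gauss equations read
\begin{align*}
H'+\tr S^2+2(u')^2&=0, & u''+Hu'+\Delta_\gamma u&=0,\\
\Div_\gamma S-\sd H&=2u'\,\sd u, & R_\gamma-H^2+\tr S^2&=2|\sd u|_\gamma^2-2(u')^2 .
\end{align*}
Since $(Pk,w)$ is a null deformation, they hold to first order in $t$ for $\gamma=P(\sigma+tk)$ and $u=\us+tw$. At $t=0$ we have $\sd u=0$ and $S=\frac{P'}{2P}\mathrm{Id}$, which is parallel for every metric on the sphere. The variations of $S$, $H$, and $\tr S^2$ are $\frac12\sigma^{-1}k'$, $\eta$, and $P'\eta/P$. The first three equations therefore linearize to \eqref{eq:Riccati}--\eqref{eq:Codazzi}. The Gauss equation says that the variation of $R_\gamma$ is $(P'\eta-4mw')/P$.

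Because $P'/P-2\us'=2/r$, linearizing \eqref{eq:confdata} gives the first two conditions in \eqref{eq:bc}. By the first, $\gamma$ varies conformally on $\Sigma$, so the variation of $R_\gamma$ there is also $-(2\Ds w+4w)/P$. Using the second, we find on $\Sigma$
\[
-2\Ds w-4w=P'\eta-4mw'=\tfrac4r(Pw'+mw)-4w,
\]
which is the third condition.
\end{proof}

As in \cite{AAEH}, the deformation of the potential controls that of the metric.

\begin{lemma}\label{le:k}
In the setting of Proposition~\ref{pr:structure}, if $w=0$ on $M$, then $k=0$ on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:bc}, $k$ and $\eta$ vanish on $\Sigma$, and then $\eta=0$ on $M$ by \eqref{eq:Riccati}. By \eqref{eq:Codazzi}, $k'$ is trace-free and divergence-free on each sphere. Such a tensor is the real part of a holomorphic quadratic differential on $S^2$, and hence is zero \cite{Hopf}. Thus $k'=0$, and so $k=0$.
\end{proof}

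\section{Vanishing of the potential deformation by convexity}\label{se:vanish}

It remains to establish the following.

\begin{theorem}\label{th:w}
If $(h,v)\in\cK$ is smooth along the spheres, then $w=0$ on $M$.
\end{theorem}

We first explain how this implies Theorem~\ref{th:kernel}, and hence Theorem~\ref{th:existence}.

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Let $(h,v)\in\cK$. Take a smooth approximate identity $\chi_j$ on $SO(3)$ and put
\[
(h_j,v_j)=\int_{SO(3)}\chi_j(A)\,A^*(h,v)\,dA .
\]
These pairs belong to $\cK$, since the background is rotationally symmetric. They are smooth along the spheres, since any number of Lie derivatives along rotation fields can be moved onto $\chi_j$. By Theorem~\ref{th:w} and Lemma~\ref{le:k}, the associated pairs $(k_j,w_j)$ vanish. Now $(h_j,v_j)\to(h,v)$ in $\C^2$ on compact sets, so $(k_j,w_j)\to(k,w)$ pointwise by \eqref{eq:Lie}--\eqref{eq:kw}. Hence $k=0$ and $w=0$. This says that $(h,v)=(\cL_X\gs,X(\us))$, and $X\in\cX(M)$ by Lemma~\ref{le:X}.
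\end{proof}

The proof of Theorem~\ref{th:w} rests on one computation.

\begin{proposition}\label{pr:psi}
In the setting of Proposition~\ref{pr:structure}, the function $\psi=(Pw)'$ satisfies
\begin{equation}\label{eq:psi}
P\psi''+\Ds\psi=0\qquad\mbox{ on }M,
\end{equation}
and
\begin{equation}\label{eq:psibc}
\psi=(2r_0-3m)w-\tfrac{r_0}{2}\Ds w,\qquad \psi'=2(w-\Ds w)\qquad\mbox{ on }\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Differentiating $\psi=P'w+Pw'$ and using \eqref{eq:Laplace} gives
\begin{equation}\label{eq:dpsi}
\psi'=2w+P'w'-\Ds w-m\eta .
\end{equation}
Multiply by $P$, and substitute $Pw'=\psi-P'w$ and $(P')^2=4P+4m^2$:
\[
P\psi'=P'\psi-(\Ds+2)(Pw)-m(P\eta+4mw).
\]
The right side is $\C^1$ in $r$, and its last term is independent of $r$ by \eqref{eq:Riccati}. Differentiating once more,
\[
P'\psi'+P\psi''=2\psi+P'\psi'-(\Ds+2)\psi,
\]
which is \eqref{eq:psi}. On $\Sigma$, inserting \eqref{eq:bc} into $\psi=P'w+Pw'$ and into \eqref{eq:dpsi} gives
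\begin{align*}
\psi&=(2r-3m)w+(Pw'+mw)=(2r-3m)w-\tfrac r2\Ds w,\\
\psi'&=2w-\Ds w+\tfrac2r(Pw'+mw)=2w-2\Ds w .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:w}]
Define $E(r)=\frac12\int_{S^2}\psi(r,\cdot)^2$, where all integrals and norms are taken with respect to $\sigma$. By \eqref{eq:psi} and integration by parts on $S^2$,
\[
E''=\int_{S^2}\Big((\psi')^2+P^{-1}|\sd\psi|^2\Big)\ge0 .
\]
By \eqref{eq:X} and \eqref{eq:kw},
\[
\psi=(Pv)'-\tfrac m2h_{rr}=O(r^{1-q}).
\]
So $E=O(r^{2-2q})=o(r)$, because $q>\frac12$. A convex function with a positive derivative at some point grows at least linearly. Therefore $E'\le0$ on $[r_0,\infty)$.

Put $a=2r_0-3m$ and $b=r_0/2$. Both are positive, since $r_0>\max\{0,2m\}$. By \eqref{eq:psibc},
\begin{align*}
0\ge E'(r_0)&=2\int_{S^2}(aw-b\Ds w)(w-\Ds w)\Big|_{r=r_0}\\
&=2\int_{S^2}\Big(aw^2+(a+b)|\sd w|^2+b(\Ds w)^2\Big)\Big|_{r=r_0}.
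\end{align*}
Hence $w=0$ on $\Sigma$, and then $E(r_0)=0$ by \eqref{eq:psibc}. Being nonnegative and nonincreasing, $E$ vanishes identically. Thus $(Pw)'=0$ on $M$, and so $w=0$.
\end{proof}

\begin{remark}\label{re:psi}
For $m\neq0$, the scalar
\[
Q=\frac{4|\nabla f|_{\fg}}{(1-f^2)^2}=\frac{|\nabla u|_g}{\sinh^2u}
\]
is constant on the Schwarzschild pair, and $\psi/m$ is the first variation of $\ln Q$. This explains why $\psi$ is gauge invariant. The quantity $Q$ is central to Robinson's proof \cite{Robinson} of Israel's uniqueness theorem \cite{Israel} and to the monotonicity formulas of Agostiniani and Mazzieri \cite{Agostiniani-Mazzieri}. Equation \eqref{eq:psi} can be written as $\Div_{\gs}(P^{-1}\nabla\psi)=0$, and may be viewed as a linear counterpart of their divergence identities. The spherical harmonic coefficients of $\psi$ of degree $\ell\ge2$ also occur as auxiliary functions in the final lemma of \cite{AAEH}. The closed equation \eqref{eq:psi} and the boundary formulas \eqref{eq:psibc}, which remove the case analysis, do not appear there.
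\end{remark}

\end{document}
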